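% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification=\magstep1
\NoBlackBoxes

\topmatter
\title Blaschke products and Carath\'eodory coverings
of compact Riemann surfaces\endtitle
\endtopmatter

\document

\head Introduction\endhead

We say that a Riemann surface is {\it Carath\'eodory hyperbolic} if any two of its points are distinguished by a bounded holomorphic function. At the other extreme are the {\it Liouville} surfaces, on which all such functions are constant. A compact surface $Z$ of genus $g\ge 2$ is of the second kind, and its universal covering is of the first. So one may ask:
\smallskip

{\sl How close to abelian can the Galois group of a Carath\'eodory hyperbolic covering of $Z$ be?}
\smallskip

Abelian coverings of $Z$ are Liouville, whereas Lyons and Sullivan \cite{LySu} found a non-Liouville covering whose group is {\it metabelian}, that is, has abelian commutator subgroup. Lin and Zaidenberg \cite{LiZa, Theorem 3.1} proved that every such $Z$ even has a Carath\'eodory hyperbolic metabelian covering. The aim of this note is a short and elementary proof of their theorem.

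In \S 1 we recall the earlier results and the sources of our argument. The whole proof is in \S 2. We write the separating functions as Blaschke products in the unit disk. Their convergence follows from one explicit superharmonic function, and the separation of points follows from the continuous dependence of a product on its zeros. Apart from uniformization and function theory in the disk, we use only two standard facts about $Z$: its real harmonic $1$-forms make up a space of dimension $2g$, and every smooth function of mean zero on $Z$ is the Laplacian of a smooth function.

\S 3 is a complement, not needed for the theorem. There we show that the covering in question is the maximal metabelian one.
\smallskip

All surfaces below are connected, and all coverings are unramified.

\head \S 1. Abelian and metabelian coverings: Known results\endhead

\proclaim{1.1. Theorem {\rm \cite{Mo, LySu}}} Let $Y\to Z$ be a Galois covering of a compact Riemann surface whose group is abelian of rank $r$. Then

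\noindent $a)$ $Y$ is Liouville;

\noindent $b)$ $Y$ has a Green function if and only if $r\ge 3$.
\endproclaim

\remark{\bf 1.2. Remarks} 1. The proof in \cite{LiZa}, which develops a construction from \cite{LySu}, starts by quoting Mori's Theorem 1.1$(b)$ for the maximal abelian covering $Y$ of $Z$. The Green function with pole at $y\in Y$ yields a bounded multivalued holomorphic function with a monodromy character $\alpha_y$. To separate the points in the fibers of the resulting covering of $Y$, one finds poles $y$ for which $\ker\alpha_y$ is the common kernel of all these characters. This is done by proving that the Green function is real analytic in the pair of its arguments, and then discarding countably many real analytic curves in $Y$.

We keep the covering and the functions of \cite{LiZa}, but dispense with both steps. Theorem 1.1 is not used, and no special pole has to be found.
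\smallskip

\noindent 2. The representation of Green functions by Blaschke products over the orbits of a Fuchsian group, and the characters attached to these products, are classical. They go back to Poincar\'e and Myrberg (see \cite{Ts, Ch. XI} and \cite{Po}). For a general criterion of convergence of such products see \cite{Va}.
\smallskip

\noindent 3. The correction term in formula (3) below is the second order corrector of periodic homogenization \cite{BLP}, used as in the perturbed test function method \cite{Ev}. Primitives of orthonormal harmonic forms are also a familiar tool on abelian coverings (see e.g. \cite{KoSu}).
\endremark

\definition{1.3. Notation} From now on $Z=\Bbb D/\Gamma$ is a compact Riemann surface of genus $g\ge2$. Here $\Gamma\cong\pi_1(Z)$ acts freely and properly discontinuously by automorphisms of the unit disk $\Bbb D$. We set
$$
N=[\Gamma,\,\Gamma]\,,\qquad N'=[N,\,N]\,.
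$$
On both $\Bbb D$ and $Z$, the Laplacian $\Delta=\operatorname{div}\operatorname{grad}$, the area element $dA$, and the pointwise inner product $\langle\cdot\,,\cdot\rangle$ of $1$-forms refer to the Poincar\'e metric.
\enddefinition

\head \S 2. Separation of points by Blaschke products\endhead

\proclaim{2.1. Theorem {\rm \cite{LiZa}}} For every compact Riemann surface $Z$ of genus $g\ge 2$ there is a Galois covering $X\to Z$ with metabelian Galois group such that $X$ is Carath\'eodory hyperbolic.
\endproclaim

\demo{Proof} We first derive the theorem from the following claim.
\medskip

\noindent{\bf Claim 1.} {\sl The series $\sum_{n\in N}\left(1-|nc|^2\right)$ converges uniformly for $c$ in any compact subset of $\Bbb D$.}
\medskip

By Claim 1, for each $c\in\Bbb D$ we can form the Blaschke product $B_c$ with simple zeros at the points of the orbit $Nc$. It is bounded and holomorphic in $\Bbb D$, has no other zeros, and satisfies
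$$
|B_c(z)|=\prod_{w\in Nc}\left|\frac{z-w}{1-\bar wz}\right|\,,
\tag1
$$
$$
\frac{B_c'(z)}{B_c(z)}=\sum_{w\in Nc}\frac{1-|w|^2}{(z-w)(1-\bar wz)}\,.
\tag2
$$
An element $\gamma\in\Gamma$ preserves the pseudohyperbolic distance $|z-w|/|1-\bar wz|$ and maps $N\gamma^{-1}c$ onto $Nc$. By (1), the functions $B_c\circ\gamma$ and $B_{\gamma^{-1}c}$ have the same modulus, so they are proportional. In particular,
$$
B_c\circ n=\chi_c(n)\,B_c\qquad (n\in N)
$$
for some homomorphism $\chi_c\colon N\to\Bbb C^*$.

For fixed $n$, the number $\chi_c(n)$ is continuous in $c$. Indeed, given $c_0$, join a point $z_0\notin Nc_0$ to $nz_0$ by a smooth path $\ell$ avoiding the discrete set $Nc_0$. For $c$ near $c_0$ the hyperbolic distance from $\ell$ to $Nc$ is bounded away from zero, and hence so are the denominators in (2) for $z\in\ell$. By Claim 1, the series (2) converges uniformly in these $z$ and $c$. Thus $\chi_c(n)=\exp\int_\ell dB_c/B_c$ is continuous at $c_0$.
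\smallskip

Put
$$
K=\bigcap_{c\in\Bbb D}\ker\chi_c\,,\qquad X=\Bbb D/K\,.
$$
Then $N'\subseteq K\subseteq N$, and all the $B_c$ descend to $X$. If $k\in K$ and $\gamma\in\Gamma$, then $B_c\circ\gamma$ is $k$-invariant, being a multiple of $B_{\gamma^{-1}c}$. This says that $\gamma k\gamma^{-1}$ fixes every $B_c$. Hence $K$ is normal in $\Gamma$, and $X\to Z$ is a Galois covering with the metabelian group $\Gamma/K$.

Suppose that $a,b\in\Bbb D$ and $B_c(a)=B_c(b)$ for all $c$. Taking $c=a$ gives $B_a(b)=0$, so $b=na$ with $n\in N$. Therefore
$$
B_c(a)=\chi_c(n)\,B_c(a)\qquad\text{for all}\ c\in\Bbb D\,.
$$
It follows that $\chi_c(n)=1$ for $c\notin Na$, and then, by continuity, for all $c$. Thus $n\in K$, and $a$, $b$ represent the same point of $X$. So $X$ is Carath\'eodory hyperbolic.
\smallskip

It remains to prove Claim 1. For this we need an auxiliary function.
\medskip

\noindent{\bf Claim 2.} {\sl There is a bounded smooth $N$-invariant function $u\colon\Bbb D\to\Bbb R$ with $\Delta u<0$ everywhere.}
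\medskip

\noindent{\it Proof of Claim $2$.} Since $2g\ge4$, we can choose real harmonic $1$-forms $\omega_1,\dots,\omega_4$ on $Z$ such that $\langle\omega_i,\omega_j\rangle$ has mean value $\delta_{ij}$. There are then smooth functions $h_{ij}$ on $Z$ with
$$
\Delta h_{ij}=\langle\omega_i,\omega_j\rangle-\delta_{ij}\,.
$$
Lift all of these to $\Bbb D$, and write there $\omega_i=dx_i$. The functions $x_i$ are harmonic. They are also $N$-invariant, because the constants $x_i\circ\gamma-x_i$ define a homomorphism $\Gamma\to\Bbb R$. Let $x=(x_1,\dots,x_4)\colon\Bbb D\to\Bbb R^4$.

For a parameter $R\ge1$ consider the function $F(t)=(R^2+|t|^2)^{-1/2}$ on $\Bbb R^4$, and denote its partial derivatives in $t$ by subscripts. We have
$$
0<F\le 1/R\,,\qquad \sum_i F_{ii}=-4F^3+3|t|^2F^5\le -F^3\,.
$$
A derivative of $F$ of order $m$ is continuous and homogeneous of degree $-m-1$ in $(R,t)\in\Bbb R^5\setminus\{0\}$. Hence its modulus is at most $C_mF^{m+1}$, with $C_m$ independent of $R$. In particular, the $N$-invariant function
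$$
u=F(x)-\sum_{i,j}h_{ij}\,F_{ij}(x)
\tag3
$$
is bounded. As the $x_i$ are harmonic, the chain and product rules give
$$
\aligned
\Delta u={}&\sum_{i,j}F_{ij}(x)\bigl(\langle\omega_i,\omega_j\rangle-\Delta h_{ij}\bigr)\\
&-2\sum_{i,j,k}F_{ijk}(x)\,\langle dh_{ij},\omega_k\rangle
-\sum_{i,j,k,l}F_{ijkl}(x)\,h_{ij}\,\langle\omega_k,\omega_l\rangle\,.
\endaligned
$$
By the choice of $h_{ij}$, the first sum equals $\sum_iF_{ii}(x)$. In the other two, the coefficients of the derivatives of $F$ come from the compact surface $Z$ and do not involve $R$. So, with a constant $C$ independent of $R$,
$$
\Delta u\le -F(x)^3+CF(x)^4\le -(1-C/R)\,F(x)^3\,.
$$
Any $R>\max(1,C)$ will do. \hfill$\square$
\medskip

\noindent{\it Proof of Claim $1$.} The measure $d\mu=-\Delta u\,dA$ on $\Bbb D$ is $N$-invariant and has positive density. It does not change if $\Delta$ and $dA$ are both replaced by their Euclidean counterparts. Hence, by Green's formula, for $0<r<1$
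$$
\int_{|z|<r}\log\frac r{|z|}\,d\mu
=\int_0^{2\pi}\bigl(u(0)-u(re^{i\varphi})\bigr)\,d\varphi\le4\pi\sup|u|\,.
$$
Take a small disk $V\subset\Bbb D$ whose translates $nV$, $n\in N$, are pairwise disjoint. Letting $r\to1$ and using $1-|z|^2\le2\log(1/|z|)$, we obtain
$$
\int_V\,\sum_{n\in N}\left(1-|nz|^2\right)d\mu
\le\int_{\Bbb D}\left(1-|z|^2\right)d\mu<\infty\,.
$$
Since $\mu(V)>0$, the series converges at some point. Now, with $p_n=n^{-1}(0)$,
$$
1-|nz|^2=\left(1-|p_n|^2\right)\frac{1-|z|^2}{|1-\bar p_nz|^2}\,,
$$
and the last fraction lies between $(1-|z|)/(1+|z|)$ and $(1+|z|)/(1-|z|)$. Thus convergence at one point implies $\sum_n(1-|p_n|^2)<\infty$, which in turn gives uniform convergence on compact sets. Claim 1, and with it the theorem, is proved. \hfill$\square$
\enddemo

\head \S 3. The maximal metabelian covering\endhead

\noindent In \S 2, as in \cite{LiZa}, the group $K$ is defined through the separating functions. The argument principle allows us to compute it.

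\proclaim{3.1. Proposition} We have $K=N'$. Hence the maximal metabelian covering $\Bbb D/N'$ of $Z$ is Carath\'eodory hyperbolic.
\endproclaim

\demo{Proof} Let $Y=\Bbb D/N$, so that $H_1(Y;\Bbb Z)=N/N'$. The form $(2\pi i)^{-1}dB_c/B_c$ is $N$-invariant. It descends to a meromorphic form $\eta_y$ on $Y$ whose only pole is at the image $y$ of $c$, with residue $(2\pi i)^{-1}$. As in \S 2, formula (2) shows that the integral of $\eta_y$ along a fixed path is continuous in $y$ off this path.

Lift a smooth triangulation of $Z$ to $Y$ and orient the triangles positively. Given $n\in K$, represent its class in $H_1(Y;\Bbb Z)$ by a closed edge path $\ell$. For $y$ inside a triangle $\sigma$ we have $\exp\left(2\pi i\int_\ell\eta_y\right)=\chi_c(n)=1$. So $\int_\ell\eta_y$ is an integer $\theta(\sigma)$ depending only on $\sigma$.

Let $e$ be an oriented edge, with the triangle $\sigma$ on its left and $\tau$ on its right, and let $m$ be the coefficient of $e$ in the chain $\ell$. The chain $\ell-m\,\partial\sigma$ does not involve $e$, so the integral of $\eta_y$ over it is continuous as $y$ crosses the interior of $e$. By the residue theorem this integral equals $\theta(\sigma)-m$ inside $\sigma$ and $\theta(\tau)$ inside $\tau$. Hence
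$$
m=\theta(\sigma)-\theta(\tau)\,.
\tag4
$$

The dual graph of the triangulation of $Y$ is connected and locally finite, and $\Gamma/N\cong\Bbb Z^{2g}$ acts on it freely with finite quotient. Like $\Bbb Z^{2g}$, it therefore has one end. Thus, once the finitely many edges dual to those of $\ell$ are deleted, a single component contains all but finitely many vertices. By (4), $\theta$ takes a constant value $\theta_\infty$ on this component. The $2$-chain $\sum_\sigma(\theta(\sigma)-\theta_\infty)\,\sigma$ is then finite, and by (4) its boundary is $\ell$. So $n\in N'$. \hfill$\square$
\enddemo

\Refs
\widestnumber\key{KoSu}

\ref\key BLP \by A. Bensoussan, J.-L. Lions, G. Papanicolaou
\book Asymptotic analysis for periodic structures
\publ North-Holland \publaddr Amsterdam \yr 1978\endref

\ref\key Ev \by L. C. Evans
\paper The perturbed test function method for viscosity solutions of nonlinear PDE
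\jour Proc. Roy. Soc. Edinburgh Sect. A \vol 111 \yr 1989 \pages 359--375\endref

\ref\key KoSu \by M. Kotani, T. Sunada
\paper Albanese maps and off diagonal long time asymptotics for the heat kernel
\jour Comm. Math. Phys. \vol 209 \yr 2000 \pages 633--670\endref

\ref\key LiZa \by V. Ya. Lin, M. Zaidenberg
\paper Liouville and Carath\'eodory coverings in Riemannian and complex geometry
\inbook Voronezh Winter Mathematical Schools, Amer. Math. Soc. Transl. Ser. 2
\vol 184 \yr 1998 \pages 111--130 \finalinfo arXiv:alg-geom/9611020\endref

\ref\key LySu \by T. Lyons, D. Sullivan
\paper Function theory, random paths and covering spaces
\jour J. Differential Geom. \vol 19 \yr 1984 \pages 299--323\endref

\ref\key Mo \by A. Mori
\paper A note on unramified abelian covering surfaces of a closed Riemann surface
\jour J. Math. Soc. Japan \vol 6 \yr 1954 \pages 162--176\endref

\ref\key Po \by Ch. Pommerenke
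\paper On the Green's function of Fuchsian groups
\jour Ann. Acad. Sci. Fenn. Ser. A I Math. \vol 2 \yr 1976 \pages 409--427\endref

\ref\key Ts \by M. Tsuji
\book Potential theory in modern function theory
\publ Maruzen \publaddr Tokyo \yr 1959\endref

\ref\key Va \by N. Th. Varopoulos
\paper A characterisation of Fuchsian groups of convergent type
\jour Ark. Mat. \vol 22 \yr 1984 \pages 293--298\endref

\endRefs
\enddocument
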